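\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sad}{\mathrm{sc}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\sgn}{sgn}

\title{The rate of convergence of Siegel--Veech constants in $\cH(2)$}
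\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Veech surface, the numbers of cylinders and of saddle connections of
length at most $L$ are asymptotic to multiples of $L^2$. In the stratum
$\cH(2)$, the coefficients are known to approach those of a generic surface
as the discriminant $D$ of the Veech surface grows.

We prove that the difference is $O(\log D/\sqrt D)$, and that this is optimal.
For primitive surfaces tiled by any number $n$ of squares, the difference is
asymptotic to an explicit negative multiple of $(\log n)/n$, which depends on
the orbit. For nonsquare $D$ we determine the maximal order of the difference
for cylinders up to a power of $\log\log D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The torus as a unit}

A flat torus of area $1$ carries about $\frac1{2\zeta(2)}\pi L^2$ families of
unoriented simple closed geodesics of length at most $L$. We measure other
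counting functions against this one. If a counting function on a translation
surface of area $1$ satisfies
\[
N(L)\sim c\cdot\frac1{2\zeta(2)}\,\pi L^2,
\]
we call $c$ its \emph{Siegel--Veech constant}. We write $c_\cyl$ for maximal
cylinders, $c_\sad$ for saddle connections, and $c_\reg$ for \emph{regular}
cylinders, those with a single saddle connection on each side.

\subsection{Veech surfaces and generic surfaces}

These constants exist for surfaces whose stabiliser in $\SL(2,\R)$ is a
lattice, by Veech \cite{Ve}, and for almost every surface in a stratum, by
Eskin and Masur \cite{EM}. Eskin, Masur and Zorich \cite{EMZ} computed the
generic values. In the stratum $\cH(2)$ of genus two surfaces with one cone
point, they are $c_\cyl=c_\reg=10/3$ and $c_\sad=40/3$.

Leli\`evre \cite{Le} proved that $c_\reg\to10/3$ along surfaces of $\cH(2)$
tiled by a growing prime number of squares, and conjectured that primality is
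not needed. Bainbridge \cite[Section 14]{Ba} expressed $c_\cyl$ as a finite sum
for the nonarithmetic Veech surfaces of $\cH(2)$, and observed the same limit
numerically. Dozier \cite{Do} then proved convergence along every sequence of
distinct closed orbits of $\cH(2)$, for cylinders and for saddle connections.
His proof uses the equidistribution theorem of Eskin, Mirzakhani and Mohammadi
\cite{EMM}, and gives no rate.

\subsection{Setting and main results}

A Veech surface in $\cH(2)$ has a discriminant $D$. It lies in the orbit of a
primitive $n$--square-tiled surface, up to scale, exactly when $D=n^2$. For
$n\geq4$ these surfaces form one orbit $\mathcal E_n$ if $n$ is even, and two
orbits $\mathcal A_n$, $\mathcal B_n$ if $n$ is odd (see
Section~\ref{sec:orbits}).

\begin{Theorem}\label{thm:square}
Let $S\in\cH(2)$ be a primitive $n$--square-tiled surface, $n\geq4$, rescaled
to area $1$. Put $\kappa=2/3$, $4/3$ or $2$ according as $S$ is in
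$\mathcal A_n$, $\mathcal E_n$ or $\mathcal B_n$. Then, with errors
$O\big((\log\log n)^{29}/n\big)$,
\begin{gather*}
c_\reg(S)=\frac{10}3-\Big(\kappa+\frac{16}{\pi^2}\Big)\frac{\log n}n,\qquad
c_\cyl(S)=\frac{10}3-\kappa\,\frac{\log n}n,\\
c_\sad(S)=\frac{40}3-\Big(4\kappa+\frac{40}{\pi^2}\Big)\frac{\log n}n.
\end{gather*}
\end{Theorem}

\begin{Theorem}\label{thm:nonsquare}
Let $S\in\cH(2)$ be a Veech surface of area $1$ and nonsquare discriminant
$D$. Then, with errors $O\big((\log\log D)^{29}/\sqrt D\big)$,
\[
c_\reg(S)=\frac{10}3-\eta_D,\qquad c_\cyl(S)=\frac{10}3,\qquad
c_\sad(S)=\frac{40}3-\frac52\,\eta_D,
\]
where $\eta_D=O(\log D/\sqrt D)$ is given by \eqref{eq:eta}. For fundamental
$D$, with Kronecker symbol $\chi_D$, it equals
$8L(1,\chi_D)/\big(3L(2,\chi_D)\sqrt D\big)$.
\end{Theorem}

\begin{Theorem}\label{thm:omega}
There is $\delta>0$ such that, for each choice of sign, the inequality
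\[
\pm\Big(c_\cyl(S)-\frac{10}3\Big)\geq\delta\,\frac{\log\log D}{\sqrt D}
\]
holds for Veech surfaces $S\in\cH(2)$ of arbitrarily large nonsquare
discriminant $D$.
\end{Theorem}

\begin{Remark}
Thus on every Veech surface of $\cH(2)$ the three constants are within
$O(\log D/\sqrt D)$ of the generic ones, and this is optimal for each of them.
For large $n$ the square-tiled constants are all below the generic ones, and
those of $\mathcal B_n$ are below those of $\mathcal A_n$. Implied constants
are absolute throughout.
\end{Remark}

\begin{Remark}
The proof reduces to sums of fractional parts over the roots of a quadratic
congruence. Sums of this kind were studied by Walfisz \cite{Wa} for a linear
polynomial and by Hooley \cite{Ho} for a fixed irreducible one. We need
uniformity in $D$, for moduli far smaller than any power of $D$; this comes
from Lemma~\ref{lem:key}. Its proof uses the Chinese remainder theorem as
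Hooley does, counts coincidences modulo primes as in Gallagher's larger sieve
\cite{Ga}, and takes high moments of sums of reciprocals as Karatsuba
\cite{Ka} does. A random sampling step links these ideas. For square $D$ our
sums are additive convolutions of $\sigma_{-1}$; for lower order terms with
positive exponents, see Lemke Oliver, Shrestha and Thorne \cite{LST}.
\end{Remark}

\section{Preliminaries}

\subsection{Closed orbits}\label{sec:orbits}

The Veech surfaces of $\cH(2)$ were found by Calta \cite{Ca} and McMullen
\cite{Mc03}. Their Teichm\"uller curves are the components of the curves
$W_D$, where $D\geq5$ and $D\equiv0,1\pmod4$. By McMullen \cite{Mc}, $W_D$ is
connected unless $D\equiv1\pmod8$ and $D>9$; it then has two components, of
spin $0$ and $1$. For $D=n^2$ these are $\mathcal A_n$ and $\mathcal B_n$,
whose primitive square-tiled surfaces have respectively one and three integer
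Weierstrass points (see also \cite{HL}). We ignore $D=9$, and attach to $S$ the
number $\epsilon=0$ if $W_D$ is connected, and $\epsilon=(-1)^{\mathrm{spin}}$
otherwise.

Write $D=f^2D_0$, with $D_0$ fundamental or equal to $1$, and put
\[
V(D)=\frac9{4\pi^2}D^{3/2}L(2,\chi_D)\asymp D^{3/2},\qquad\text{so that}\quad
V(n^2)=\frac38n^3\prod_{p\mid n}\Big(1-\frac1{p^2}\Big).
\]
Let $\vol$ be the hyperbolic area of the Teichm\"uller curve of $S$. For
nonsquare $D$, Bainbridge \cite{Ba} proved that $W_D$ has Euler characteristic
$-9\zeta_{\mathbf Q(\sqrt D)}(-1)f^3\prod_{p\mid f}(1-\chi_{D_0}(p)p^{-2})$,
shared equally between its components. By the functional equation this reads
\begin{equation}\label{eq:vol}
\frac3\pi\vol=\frac{V(D)}{1+|\epsilon|}.
\end{equation}
For $\mathcal A_n$, $\mathcal E_n$, $\mathcal B_n$ the right side must be
multiplied by $1-1/n$, $1-2/n$, $1-3/n$ respectively \cite{EMS,LR,Ba}.

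\subsection{Cusps}

Call $(a,b,e)\in\Z^3$ a \emph{triple} of discriminant $D$ if $a,b>0$ and
$D=e^2+4ab$. Put
\[
w=\frac{e+\sqrt D}2,\qquad\lambda=\frac bw=\frac{\sqrt D-e}{2a}.
\]
By \cite[Theorems 4.1 and 5.3]{Mc}, the two-cylinder cusps of $W_D$ correspond
bijectively to the triples with $\lambda>1$, together with a twist $t$ modulo
$\gcd(a,b)$ such that $\gcd(t,a,b,e)=1$. The cusp is represented by a surface
with a regular cylinder of width and height $w$, and an irregular cylinder of
width $b$ and height $a$. If $D\equiv1\pmod8$, its spin is
\begin{equation}\label{eq:spin}
(e-f)/2+(a+1)(t+b+tb)\pmod2.
\end{equation}
This surface has area $w\sqrt D$ and horizontal saddle connections of lengths
$w$, $w$, $b-w$. Its cusp width, the least positive horizontal shear that
fixes it, is $\cw=b/\gcd(a,b)$.

One-cylinder cusps occur only for $D=n^2$. A primitive one-cylinder surface has
height $1$. With a horizontal saddle connection marked, it is determined by a
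twist modulo $n$ and by the three lengths $l_1+l_2+l_3=n$, where
$\gcd(l_1,l_2,l_3)=1$ and $l_1$ is the marked one \cite{HL}. The midpoints of
the three saddle connections are Weierstrass points. So for odd $n$ the surface
is in $\mathcal A_n$ exactly when all $l_i$ are odd.

\subsection{A formula for the constants}

Let $F(X)=(X-\alpha)(X-\beta)\in\Z[X]$ be the polynomial with $0\leq\alpha<1$
and $\beta=\alpha+\sqrt D$. For $D=n^2$ it is $X(X-n)$. Setting
$e=2m-\alpha-\beta$ identifies triples with pairs of integers $(a,m)$ such that
\[
a\geq1,\quad\alpha<m<\beta,\quad a\mid F(m),\qquad\text{and then}\quad
\lambda=\frac{\beta-m}a.
\]
A \emph{root} of modulus $a$ is a class $\fa=m+a\Z$ with $a\mid F(m)$. Let
$\rho(a)$ be the number of such roots. By Zagier \cite[Proposition 3]{Za},
\begin{equation}\label{eq:zagier}
\sum_{a\geq1}\frac{\rho(a)}{a^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\chi_{D_0})
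\sum_{d\mid f}\frac{\mu(d)\chi_{D_0}(d)}{d^s}\,\sigma_{1-2s}(f/d).
\end{equation}
Let $\fS(D)$ be the value at $s=2$. M\"obius inversion gives
$\sum_{d\mid f}\mu(d)d^{-3}\fS(D/d^2)=15L(2,\chi_D)/\pi^2$, that is,
\begin{equation}\label{eq:main}
\frac{\sqrt D}{V(D)}\sum_{d\mid f}\frac{\mu(d)}d\cdot\frac D{2d^2}\,
\fS(D/d^2)=\frac{10}3.
\end{equation}

For $D\equiv1\pmod8$ put $\vartheta=(-1)^{(e-f)/2}$ if $a$ is even, and
$\vartheta=0$ if $a$ is odd. This is a function of the root $m+a\Z$. Its sum
over the roots of a given modulus vanishes, because $e\mapsto-e$ changes its
sign. Summing over all triples of discriminant $D$, define
\[
\Sigma(g)=\sum g(\lambda),\qquad\Sigma'(g)=\sum\vartheta\,g(\lambda).
\]
Let $g_0(\lambda)=\lambda$, let $g_j(\lambda)=\lambda^j\one_{\lambda<1}$ for
$j=1,2$, and let $\tilde g_1(\lambda)=g_1(2\lambda)-g_1(\lambda)$. Define
functions of $D$ by
\begin{align*}
\Sigma_\cyl&=\Sigma(g_0),&\Sigma_\reg&=\Sigma(g_0-g_1),&
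\Sigma_\sad&=2\Sigma_\reg+\Sigma(2g_0+g_2-g_1),\\
\Sigma'_\cyl&=\Sigma'(g_0),&\Sigma'_\reg&=\Sigma'(g_0-\tilde g_1),&
\Sigma'_\sad&=2\Sigma'_\reg+\Sigma'(2g_0+g_2-g_1).
\end{align*}

\begin{Lemma}\label{lem:formula}
For nonsquare $D$ and $*\in\{\cyl,\reg,\sad\}$,
\[
c_*(S)=\frac{\sqrt D}{V(D)}\sum_{d\mid f}\frac{\mu(d)}d
\big(\Sigma_*(D/d^2)+\epsilon\,\Sigma'_*(D/d^2)\big),
\]
the last term being absent if $\epsilon=0$. For $D=n^2$ the same holds up to a
factor $1+O(1/n)$ and an additive error $O(1/n)$.
\end{Lemma}

\begin{proof}
As in \cite{Le,Ba}, we start from Veech's formula \cite[Section 3]{Ve}:
\[
c_*(S)=\frac\pi{3\vol}\sum_{\text{cusps}}\ \sum_v
\frac{\mathrm{area}\cdot\cw}{|v|^2},
\]
where $v$ runs over the horizontal objects being counted on a representative
of the cusp. In a two-cylinder cusp, the lengths $w$, $b$, $b-w$ contribute
$\sqrt D/\gcd(a,b)$ times $\lambda$, $1/\lambda$, $\lambda/(\lambda-1)^2$.

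The proportion of admissible twists is $\sum_{d\mid\gcd(a,b,e)}\mu(d)/d$. If
$D\equiv1\pmod8$, then $e$ is odd and $ab$ is even. By \eqref{eq:spin}, a
fraction $(1+\epsilon s)/2$ of the admissible twists then belongs to the
component of $S$, where
\[
s=(-1)^{(e-f)/2}(\one_{b\text{ even}}-\one_{a\text{ even}}).
\]
The factor $1/2$ cancels against \eqref{eq:vol}, and dividing a triple by $d$
changes neither $\lambda$ nor $s$. So the two-cylinder cusps give the stated
formula, with $\Sigma_*+\epsilon\Sigma'_*$ replaced by the sum, over triples
with $\lambda>1$, of $1+\epsilon s$ times
\[
\lambda+1/\lambda\quad(\cyl),\qquad\lambda\quad(\reg),\qquad
2\lambda+\lambda/(\lambda-1)^2\quad(\sad).
\]

The involution $(a,b,e)\mapsto(b,a,-e)$ inverts $\lambda$ and preserves $s$.
There are no triples with $\lambda=1$ unless $D=n^2$, and then fewer than $n$.
Apart from these, the first two sums are those of $(1+\epsilon s)g_0$ and
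$(1+\epsilon s)(g_0-g_1)$ over all triples. Replacing $(a,b)$ by $(2a,b/2)$
when $b$ is even shows that
$\sum s\,g(\lambda)=\sum\vartheta\,(g(2\lambda)-g(\lambda))$. One-cylinder
cusps add $O(1/n)$ to $c_\cyl$, since there are at most $n^3$ one-cylinder
surfaces and each contributes $n/n^2$ to Veech's sum. This settles $c_\cyl$ and
$c_\reg$.

For $c_\sad$, use the map $(a,b,e)\mapsto(b-a-e,\,a,\,-2a-e)$. It is a
bijection from the triples with $\lambda>1$ to those with $m<\alpha+a$. The
image has parameter $1/(\lambda-1)$, and its $\vartheta$ is the original $s$.
So the terms $\lambda/(\lambda-1)^2$ give
\begin{equation}\label{eq:first}
\sum_{m<\alpha+a}(1+\epsilon\vartheta)(\lambda^2+\lambda).
\end{equation}
If $D=n^2$, then after the same M\"obius inversion the one-cylinder cusps add
the sum of $(1\pm\epsilon)n/l_1^2$ over all $l_1+l_2+l_3=n$, with the plus sign
when all $l_i$ are odd. For $l_1=a$ this is
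$(1-\epsilon\one_{a\text{ even}})\,n(n-a)/a^2+O(n/a^2)$. Up to that error, it
is the missing term $m=a$ of \eqref{eq:first}.

In all cases we now have one term for each root that meets $(\alpha,\beta)$,
evaluated at its largest $\lambda$. The values of $\lambda$ on this root
decrease by steps of $1$ to some $\lambda_0\in(0,1]$. By telescoping,
$\lambda^2+\lambda$ is twice their sum plus $\lambda_0^2-\lambda_0$. This gives
the function $2g_0+g_2-g_1$.
\end{proof}

\section{Asymptotics for a large discriminant}

We may assume that $D$ is large. Put
\[
\ell=\lceil\log\log D\rceil,\qquad T=\exp\ell\asymp\log D,\qquad z=T^{4\ell},
\]
and write $\psi(u)=u-\lfloor u\rfloor-\frac12$ and $\ee(u)=\exp(2\pi iu)$. A
bar denotes an inverse modulo the denominator. A prime $p$ is \emph{bad} if
$p\leq z$ or $p\mid D$, and \emph{good} otherwise. An integer is bad, or good,
if all its prime factors are. By Mertens' estimates, both $\prod(1-1/p)^{-1}$
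and $\sum(\log p)/p$ over bad primes are $O(\ell^2)$.

For $p\nmid D$ and $k\geq1$ we have $\rho(p^k)=1+\chi_D(p)$. For any $p$, the
ratio $\rho(p^k)/p^k$ is the probability that
$v_p(m-\alpha)+v_p(m-\beta)\geq k$ for a random $m\in\Z_p$. For an integer
$j\geq0$, the inequality $v_p(m-\alpha)>j$ confines $m$ to one class modulo
$p^{j+1}$, and likewise for $\beta$. Hence
\begin{equation}\label{eq:local}
\frac{\rho(p^k)}{p^k}\leq2p^{-\lceil k/2\rceil},\qquad
\sum_{k\geq0}\frac{\rho(p^k)}{p^k}\leq\frac{p+1}{p-1},
\end{equation}
with equality on the right if $D$ is a square. Taking Euler products,
\begin{equation}\label{eq:mass}
\begin{gathered}
\sum_{a\leq X}\frac{\rho(a)}a\ll\log^22X,\qquad
\sum_{a\text{ bad}}\frac{\rho(a)}a\ll\ell^4,\\
\sum_{a\text{ bad}}\frac{\rho(a)\log2a}a\ll\ell^6,\qquad
\sum_{d\text{ bad}}\frac{\log2d}d\ll\ell^4.
\end{gathered}
\end{equation}

\subsection{A simpler sum}

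We first hold the bad part of the modulus fixed, which removes the parity
conditions. Fix $x\in\{\alpha,\beta\}$ and $\xi\in\R$, and put
\[
\psi(\fa)=\psi\Big(\frac{x-m}a+\xi\Big)\qquad\text{for }\fa=m+a\Z.
\]
Roots of coprime moduli intersect in a root. Given a root $\fm=m+M\Z$, we
normalise $m$ by $x-M<m\leq x$. For a root $\fp=r+p\Z$ of prime modulus
$p\nmid M$, put
\[
t_\fp(\fm)=(r-m)M^{-1}\in\Z/p\Z.
\]

\begin{Lemma}\label{lem:key}
Let $z<y\leq D$, and let $\cP_0\subset\cP$ be sets of roots whose moduli are
good primes at most $y$. Let $\cM$ be a finite set of roots, with moduli prime
to those of $\cP$, carrying weights $\omega(\fm)\geq0$ of sum at most $\Omega$,
where $\Omega\geq1$. Assume:
\begin{itemize}
\item[(H)] For each $\fm\in\cM$, the $\fm'\in\cM$ such that
$t_\fp(\fm')=t_\fp(\fm)$ for more than $T^2$ elements $\fp\in\cP_0$ have total
weight at most $y^{-\ell^4}$.
\end{itemize}
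Let $\fb$, of modulus $B$, run over the intersections of elements of $\cP$ with
distinct moduli, at least one of which is in $\cP_0$. Then for every $X>0$,
\[
\sum_{\fm\in\cM}\ \sum_{\fb\colon MB\leq X}\frac{\omega(\fm)}B\,
\psi(\fm\cap\fb)\ll\Omega\ell^3.
\]
\end{Lemma}

If $D=n^2$, the roots modulo a power of a good prime are $0$ and $n$. A root of
good modulus thus gives each prime factor of its modulus a \emph{colour}, $0$
or $n$. We call it \emph{mixed} if both colours occur.

\begin{Lemma}\label{lem:good}
Fix a root $\fa_0$ of bad modulus $a_0\leq D$, and let $X\leq D$. The sum of
$\psi(\fa_0\cap\fa_1)/a_1$ over roots $\fa_1$ of good modulus $a_1\leq X$ is
$O(\ell^{24})$ in each of these cases:
\begin{itemize}
\item[(i)] $D$ is not a square;
\item[(ii)] $D=n^2$, and the sum is restricted to mixed $\fa_1$;
\item[(iii)] $D=n^2$, $x=0$, $a_0\leq n^{1/6}$, $X\leq n^{2/3}$, and the sum is
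restricted to $\fa_1=n+a_1\Z$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume $\cP_0$ nonempty. Put $\Lambda=\sum_{\fp\in\cP}1/p\leq2\ell$. The
weights $\omega(\fm)/B$ add up to at most $\Omega\exp\Lambda\leq\Omega T^2$.

The root $\fm\cap\fb$ contains $m+jM$, where $j\equiv t_\fp(\fm)\pmod p$ for
each constituent $\fp$ of $\fb$. So the argument of $\psi$ is
$\xi-j/B+O(1/z)$. We use the Erd\H os--Tur\'an inequality in the form
\cite{Va}
\[
\sum_i\omega_i\psi(u_i)\ll\frac1H\sum_i\omega_i+
\sum_{1\leq h\leq H}\frac1h\Big|\sum_i\omega_i\ee(hu_i)\Big|
\qquad(\omega_i\geq0),
\]
with $H=T^2$. As $z\geq T^4$, it is enough to prove, for $1\leq h\leq T^2$,
that
\[
Z=\sum_\fm\sum_{MB\leq X}\frac{\omega(\fm)}B\,\ee\Big(\frac{hj}B\Big)
\ll\Omega\ell^2.
\]

Write $\fb=\fp\cap\fq_1\cap\dots\cap\fq_k$ with $\fp\in\cP_0$, and
$q=q_1\cdots q_k$. Let $\gamma(\fp,\fq_1,\dots,\fq_k)$ be $0$ if two moduli
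coincide, and otherwise the reciprocal of the number of constituents in
$\cP_0$. Then $Z=\sum_{k\geq0}\Lambda^kZ_k/k!$, where
\[
Z_k=\E\sum_\fm\sum_{\fp\in\cP_0}\frac{\omega(\fm)}p\,
\gamma\,\one_{Mpq\leq X}\,\ee\Big(\frac{hj}{pq}\Big)
\]
and the $\fq_i$ are drawn independently from $\cP$ with probabilities
$1/(\Lambda q_i)$. Since $|Z_k|\leq\Omega\Lambda$, the terms $k=0$ and
$k>6\ell$ contribute $O(\Omega\ell)$. It remains to prove
\begin{equation}\label{eq:Zk}
Z_k\ll\Omega\ell\,(\ell^{1/2-k}+T^{-2})\qquad(1\leq k\leq6\ell),
\end{equation}
because $\exp(\Lambda/\ell)$ and $T^{-2}\exp\Lambda$ are bounded.

\emph{Sampling.} Draw independent roots $\fq_{i,u}$, for $1\leq i\leq k$ and
$1\leq u\leq\ell^2$, with the same law. Each $J\in\{1,\dots,\ell^2\}^k$ selects
a tuple $(\fq_{i,J(i)})_i$; let $q_J$ be the product of its moduli. Let
$G(\fm,\fp)$ be the average over $J$ of
$\gamma\one_{Mpq_J\leq X}\,\ee(hj/pq_J)$. Then
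\[
Z_k=\E\sum_{\fm,\fp}\frac{\omega(\fm)}p\,G(\fm,\fp).
\]

Fix the sample. Split $\cM$ into classes $C$ according to the values of all the
$t_{\fq_{i,u}}(\fm)$ and of $\lfloor\min(X/M,y^{k+1})\rfloor$. There are at
most $y^{7\ell^3}$ classes. Since
$\ee(hj/pq_J)=\ee(hj\bar q_J/p)\,\ee(hj\bar p/q_J)$, for $\fm\in C$ we have
\[
G(\fm,\fp)=G_{C,\fp}(t_\fp(\fm)),\qquad
G_{C,\fp}(t)=\ell^{-2k}\sum_{J\colon p\nmid q_J}\gamma_{C,\fp,J}\,
\ee\Big(\frac{ht\bar q_J}p\Big),\qquad|\gamma_{C,\fp,J}|\leq1.
\]
Let $U(p)$ be the proportion of tuples $(J_1,\dots,J_{2\ell})$ for which $p$
divides the numerator of
\[
R=\frac1{q_{J_1}}+\dots+\frac1{q_{J_\ell}}
-\frac1{q_{J_{\ell+1}}}-\dots-\frac1{q_{J_{2\ell}}}.
\]
As $h<z<p$, orthogonality gives
$\sum_{t\bmod p}|G_{C,\fp}(t)|^{2\ell}\leq p\,U(p)$.

\emph{Coincidences.} Let $\nu_{C,\fp}(t)$ be the weight of the $\fm\in C$ with
$t_\fp(\fm)=t$. By (H), and since $\#\cP_0\leq y$,
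\[
\sum_{\fp\in\cP_0}\sum_t\nu_{C,\fp}(t)^2\leq
T^2\omega(C)^2+y^{1-\ell^4}\omega(C).
\]
The square roots of the right sides add up to at most
$T\Omega+(y^{1-\ell^4+7\ell^3}\Omega)^{1/2}\leq2T\Omega$. The Cauchy--Schwarz
inequality in $(\fp,t)$, applied in each class, therefore gives
\begin{equation}\label{eq:moment}
\sum_{\fm,\fp}\frac{\omega(\fm)}p|G(\fm,\fp)|^\ell
=\sum_C\sum_{\fp,t}\nu_{C,\fp}(t)\frac{|G_{C,\fp}(t)|^\ell}p
\leq2T\Omega\Big(\sum_\fp\frac{U(p)}p\Big)^{1/2}.
\end{equation}

\emph{Averaging over the sample.} The tuples whose second half is a permutation
of the first have proportion at most $\ell!\,\ell^{-2k\ell}$. For any other
tuple, $R$ is a nonzero polynomial of degree $k$ in the independent variables
$1/q_{i,u}$. Each variable takes any given value with probability at most
$2/(\Lambda z)$. By the Schwartz--Zippel lemma, $R=0$ with probability at most
$2k/(\Lambda z)$. If $R\neq0$, its numerator is at most $2\ell y^{2k\ell}$ in
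absolute value, so it has $O(T^2)$ prime factors. Hence
\[
\E\sum_\fp\frac{U(p)}p\leq\Lambda\,\ell!\,\ell^{-2k\ell}+O(T^2/z).
\]
H\"older's inequality and \eqref{eq:moment} now give
\[
|Z_k|\leq(\Omega\Lambda)^{1-1/\ell}(2T\Omega)^{1/\ell}
\big(\Lambda\,\ell!\,\ell^{-2k\ell}+O(T^2/z)\big)^{1/(2\ell)}.
\]
Since $T^{1/\ell}$ is bounded and $z^{1/(2\ell)}=T^2$, this is \eqref{eq:Zk}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
The term $a_1=1$ and the nonsquarefree $a_1$ contribute $O(1+T^2/z)$. Split the
others into $O(\ell)$ ranges, according to the interval $(Y,Y^2]$ containing
the largest prime factor $P$ of $a_1$, where $Y=z^{2^i}<X$. We show that each
range contributes $O(\ell^{23})$.

Put $y_1=Y^{1/\ell^5}$ and $y_2=Y^{1/\ell^{10}}$. For $y\in\{y_1,y_2\}$ write
$a_1=M_1B$, where $B$ collects the prime factors at most $y$. Accordingly
$\fa_0\cap\fa_1=\fm\cap\fb$, with $\fm$ of modulus $M=a_0M_1$ and $M_1\leq X$.
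Put $\omega(\fm)=1/M_1$. The possible $\fm$ have total weight at most
\[
\prod_{\max(y,z)<p\leq Y^2}(1+2/p)\ll\ell^{20},
\]
and those with $M_1$ divisible by a given prime $p$ have weight
$O(\ell^{20}/p)$. The terms with $B=1$ are therefore acceptable, and we may
assume $y>z$. It remains to check (H). The integers below are $D^{O(1)}$, so
any of them with more than $T^2/2$ prime factors is zero.

(i) Take $y=y_1$, and let $\cP_0=\cP$ consist of all roots of good prime
modulus at most $y$. If $t_\fp(\fm)=t_\fp(\fm')$, then $ur+v\equiv0\pmod p$,
where $u=M'-M$ and $v=m'M-mM'$. Thus $p$ divides the integer
$(u\alpha+v)(u\beta+v)$. As $\alpha$ is irrational, this vanishes only for
$\fm'=\fm$. Finally $\omega(\fm)\leq1/Y=y^{-\ell^5}$.

(ii) Here more than $T^2/2$ coincidences at primes of one colour $r$ force
\begin{equation}\label{eq:coinc}
(r-m)M'=(r-m')M.
\end{equation}
A prime factor of $M_1$ of the opposite colour does not divide $r-m$, so it
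must then divide $M'$. Let $\cP$ again consist of all roots of good prime
modulus at most $y$.

Consider first the $\fa_1$ in which all primes above $y_1$ have one given
colour. Take $y=y_1$, and let $\cP_0$ consist of the roots of the other colour.
Then $\fa_1$ is mixed exactly when $\fb$ has a constituent in $\cP_0$. The
$\fm'$ in (H) satisfy $P\mid M'$, so their weight is $O(\ell^{20}/Y)$.

In the remaining $\fa_1$, both colours occur above $y_1$. Take $y=y_2$ and
$\cP_0=\cP$. For the $\fm'$ in (H), $M'$ is divisible by one of two specified
primes exceeding $y_1$, so their weight is $O(\ell^{20}/y_1)$. In both cases
the bound is $O(\ell^{20}y^{-\ell^5})$, which suffices.

(iii) Take $y=y_1$, and let $\cP_0=\cP$ consist of the roots of colour $n$.
Since $-M<m\leq0$, equation \eqref{eq:coinc} gives $|n/M-n/M'|<1$. As
$M\leq n^{5/6}$, we get $M'/M=1+O(n^{-1/6})$. Here $M'$ determines $\fm'$, so
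the weight in (H) is $\ll1/M_1+n^{-1/6}\ll Y^{-1/6}=y^{-\ell^5/6}$.
\end{proof}

\subsection{Sums over all roots}

We now let the bad part vary and restore the parities. Let $\theta$ denote $1$
or, if $D\equiv1\pmod8$, the function $\vartheta$. For nonsquare $D$, put
$\tau_\theta=0$ and let $\cL(D)$ be the residue of \eqref{eq:zagier} at $s=1$.
For $D=n^2$, put
\[
\tau_1=\frac12,\qquad\tau_\vartheta=-\frac14,\qquad
\cL(D)=\frac{\log n}{\zeta(2)}.
\]

\begin{Lemma}\label{lem:roots}
For $x\in\{\alpha,\beta\}$, $\xi\in\R$ and $X\leq D$, summing over roots
$m+a\Z$,
\begin{align}
\sum_{a\leq X}\theta\,\psi\Big(\frac{x-m}a+\xi\Big)&\ll X\ell^{28},
\label{eq:A}\\
\sum_{a\leq\sqrt D}\frac\theta a\,\psi\Big(\frac{\alpha-m}a\Big)
&=-\tau_\theta\log\sqrt D+O(\ell^{28}).\label{eq:B}
\end{align}
\end{Lemma}

\begin{Lemma}\label{lem:mean}
We have $\cL(D)\ll\log D$, and for $X\geq\sqrt D$,
\[
\sum_{a\leq X}\rho(a)=\cL(D)X+O\big(\ell^8X\log(2X/\sqrt D)\big).
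\]
\end{Lemma}

\begin{Lemma}\label{lem:sigma}
With errors $O(\ell^{29}\sqrt D)$, and for $j=1,2$,
\begin{align*}
\Sigma(g_0)&=\tfrac12D\,\fS(D)-\tau_1\sqrt D\log\sqrt D,&
\Sigma(g_j)&=\cL(D)\sqrt D/j,\\
\Sigma'(g_0)&=-\tau_\vartheta\sqrt D\log\sqrt D,&
\Sigma'(g_j)&=\Sigma'(\tilde g_1)=0.
\end{align*}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
Write each root as $\fa_0\cap\fa_1$, with $\fa_0=m_0+a_0\Z$ of bad modulus and
$\fa_1$ of good modulus. Then $\theta$ depends only on $\fa_0$. For nonsquare
$D$, Lemma~\ref{lem:good} and \eqref{eq:mass} give
$\sum_{a\leq X}\theta\psi(\fa)/a\ll\ell^{28}$. This contains \eqref{eq:B}, and
gives \eqref{eq:A} by partial summation.

Let $D=n^2$. The same argument handles the roots with $\fa_1$ mixed. At most
$2X\sum\rho(a_0)/a_0\ll X\ell^4$ other roots have modulus at most $X$, which
proves \eqref{eq:A}. For \eqref{eq:B} we treat the two colours in turn;
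counting $a_1=1$ twice costs $O(\ell^4)$. We detect good $a_1$ by M\"obius
inversion: we write $a_1=dk$ with $d$ bad and $\gcd(dk,a_0)=1$, and insert the
factor $\mu(d)$.

\emph{Colour $0$.} The terms with $m_0\equiv0\pmod{a_0}$ are exactly the roots
$a\Z$. On these $\psi=-1/2$ and $\vartheta=-\one_{a\text{ even}}$, so they
contribute $-\tau_\theta\log n+O(1)$. For other $m_0$, the value
$\psi(-m/a)=\psi(-m_0\overline{dk}/a_0)$ is an odd function of $k$ modulo
$a_0$. Its sum against $1/k$ is thus $O(\log2a_0)$. By \eqref{eq:mass} these
terms contribute $O(\ell^{10})$.

\emph{Colour $n$.} If $a_0>n^{1/6}$, the sum over $a_1$ is trivially
$O(\log a_0)$, for a total of $O(\ell^6)$. Let $a_0\leq n^{1/6}$.
Lemma~\ref{lem:good}(iii) handles $a_1\leq n^{2/3}$. In the range
$n^{2/3}<dk\leq n/a_0$ we use
\[
-\frac ma\equiv\xi'-\frac n{a_0dk}\pmod1,\qquad
\xi'=\frac{(n-m_0)\overline{dk}}{a_0}.
\]
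If $d>n^{1/6}$, the sum over $k$ is trivially $O(\log d)$. Otherwise fix $k$
modulo $a_0$, which fixes $\xi'$. On our range, the function
$k^{-1}\psi(\xi'-n/(a_0dk))$ has supremum and total variation
$O(dn^{-1/3}/a_0)$. Its integral is
$\int_1^{n^{1/3}/a_0}\psi(\xi'-v)\,dv/v=O(1)$. Each class modulo $a_0$ thus
contributes $O(1/a_0)$, and the sum over $k$ is $O(1)$. By \eqref{eq:mass} this
range contributes $O(\ell^8)$ in all.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Write $\rho=1*\chi_D*\rho_0$. The Euler factor of $\rho_0$ is $1-p^{-2s}$ for
$p\nmid D$, and $(1-p^{-s})\sum_k\rho(p^k)p^{-ks}$ for $p\mid D$. By
\eqref{eq:local}, $\sum|\rho_0(d)|(\log2d)/d\ll\ell^8$. Put
$Q=\sum\rho_0(d)/d$ and $K=\sum_{k\leq\sqrt D}\chi_D(k)/k$. Then
\[
\sum_{a\leq X}\rho(a)=X\sum_{d\geq1}\frac{\rho_0(d)}d
\Big(\sum_{k\leq X/d}\frac{\chi_D(k)}k+O(1)\Big)
=QKX+O\big(\ell^8X\log(2X/\sqrt D)\big).
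\]
By \eqref{eq:local} and M\"obius inversion,
\[
0<Q\leq\frac D{\zeta(2)\varphi(D)},\qquad
|K|\leq\sum_{k\leq\sqrt D,\ \gcd(k,D)=1}\frac1k
=\frac{\varphi(D)}D\log\sqrt D+O(\ell^4).
\]
So $QK\ll\log D$. For square $D$ both upper bounds are equalities. For
nonsquare $D$ we have $\cL(D)=Q\,L(1,\chi_D)$, and $K=L(1,\chi_D)+O(\ell)$ by
the P\'olya--Vinogradov inequality. In both cases $QK=\cL(D)+O(\ell^6)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sigma}]
For $u>0$, let $\cN(u)$ be the sum of $\theta$ over the triples with
$\lambda\geq u$, that is, with $\alpha<m\leq\beta-ua$. Counting in each root,
\begin{equation}\label{eq:N}
\cN(u)=\cN_0(u)+\sum_{a\leq\sqrt D/u}\theta\,\psi\Big(\frac{\alpha-m}a\Big)
-\sum_{a\leq\sqrt D/u}\theta\,\psi\Big(\frac{\beta-m}a-u\Big).
\end{equation}
Here $\cN_0(u)=\sum_{a\leq\sqrt D/u}\rho(a)(\sqrt D/a-u)$ if $\theta=1$, and
$\cN_0=0$ if $\theta=\vartheta$.

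By \eqref{eq:A}, $\cN-\cN_0\ll\ell^{28}\sqrt D/u$ for $u\geq T^{-2}$. Every
triple has $\min(a,b)\leq\sqrt D$, so \eqref{eq:mass} gives
$\cN(u)\ll T^2\sqrt D$. It also gives $\cN_0(u)\ll\sqrt D\log^2(\sqrt D/u)$ for
$u\leq1$. Together these show that $\int_0^1|\cN-\cN_0|\ll\ell^{29}\sqrt D$.
We may therefore replace $\cN$ by $\cN_0$ in
\[
\sum_{\lambda<v}\theta\lambda^j=\int_0^vju^{j-1}\cN(u)\,du-v^j\cN(v)
\qquad(v=\tfrac12\text{ or }1).
\]
This bounds $\Sigma'(g_j)$ and $\Sigma'(\tilde g_1)$, and gives
\begin{equation}\label{eq:gj}
\Sigma(g_j)=\frac1{j+1}\sum_{a\geq1}\rho(a)\min(1,\sqrt D/a)^{j+1}
+O(\ell^{29}\sqrt D).
\end{equation}
The value of $\Sigma(g_j)$ follows from Lemma~\ref{lem:mean} by partial
summation.

Next insert \eqref{eq:N} in
$\sum_{\lambda\geq1}\theta\lambda=\cN(1)+\int_1^\infty\cN(u)\,du$. For
$\theta=1$, the term $\cN_0$ gives
$\frac12\sum_{a\leq\sqrt D}\rho(a)(D/a^2-1)$. Added to the main term of
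\eqref{eq:gj} for $j=1$, this is $\frac12D\,\fS(D)$. The second term of
\eqref{eq:N} gives exactly $\sqrt D$ times the left side of \eqref{eq:B}. The
third gives $O(\ell^{29}\sqrt D)$ for $u\leq T^2$, by \eqref{eq:A}. For $u>T^2$
we integrate it root by root. As $\psi$ has a bounded primitive, we get
$O\big(\sum_{a\leq\sqrt D/T^2}\rho(a)\big)=O(\sqrt D)$.
\end{proof}

\subsection{Asymptotics for each orbit}

\begin{proof}[Proof of Theorems \ref{thm:square} and \ref{thm:nonsquare}]
Apply Lemma~\ref{lem:sigma} to each discriminant $D/d^2$ in
Lemma~\ref{lem:formula}. The error for $D/d^2$ is $O(\ell^{29}\sqrt D/d)$,
trivially so if $D/d^2$ is bounded. As $\sum d^{-2}$ converges, the total error
in $c_*(S)$ is $O(\ell^{29}/\sqrt D)$. Put
\begin{equation}\label{eq:eta}
\eta_D=\frac D{V(D)}\sum_{d\mid f}\frac{\mu(d)}{d^2}\,\cL(D/d^2)
\ll\frac{\log D}{\sqrt D}.
\end{equation}
Using \eqref{eq:main}, we find within that error
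\begin{gather*}
c_\cyl(S)=\frac{10}3-(\tau_1+\epsilon\tau_\vartheta)\frac D{V(D)}
\sum_{d\mid f}\frac{\mu(d)}{d^2}\log\frac{\sqrt D}d,\\
c_\reg(S)=c_\cyl(S)-\eta_D,\qquad c_\sad(S)=4c_\cyl(S)-\tfrac52\eta_D.
\end{gather*}
For nonsquare $D$ this is Theorem~\ref{thm:nonsquare}; note that
$\cL(D)=L(1,\chi_D)/\zeta(2)$ if $f=1$. For $D=n^2$,
\[
\frac{n^2}{V(n^2)}\sum_{d\mid n}\frac{\mu(d)}{d^2}\log\frac nd
=\frac83\,\frac{\log n}n+O\Big(\frac1n\Big).
\]
Hence $\kappa=\frac83(\frac12-\frac\epsilon4)$ and
$\eta_D=\frac{16}{\pi^2}\frac{\log n}n+O(\frac1n)$, which is
Theorem~\ref{thm:square}.
\end{proof}

\subsection{Discriminants close to a square}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
For nonsquare $D$, let $\bar c(D)$ be the mean of $c_\cyl$ over the components
of $W_D$. Using the symmetry $e\mapsto-e$, put
\[
E(D)=\frac2{\sqrt D}\,\Sigma(g_0)-\sqrt D\,\fS(D)
=\sum_{\alpha<m<\beta}\sigma_{-1}(|F(m)|)-\sqrt D\,\fS(D).
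\]
Lemma~\ref{lem:formula}, \eqref{eq:main} and M\"obius inversion give
\[
\tfrac12D\,E(D)=\sum_{d\mid f}V(D/d^2)\big(\bar c(D/d^2)-\tfrac{10}3\big).
\]
If the theorem failed for a given sign and a given $\delta$, we would get
$\pm E(D)\leq O(\delta\log\log D)$ for all large nonsquare $D$. So it suffices
to find large nonsquare $D$ with $\pm E(D)\gg\log\log D$.

Let $k$ have the given sign, with $|k|$ the product of all primes up to a large
bound. Let $N=k^{20}$, and consider $D=n^2+4k$ for $N<n\leq2N$. These $D$ are
not squares, and $\sigma_{-1}(|k|)\gg\log\log D$. We show that the mean of
$E(D)$ over $n$ is $\sgn(k)\sigma_{-1}(|k|)+o(1)$.

After an integer translation, $F(m)=m(m-n)-k$. The sum in $E(D)$ is over
$0\leq m\leq n$ if $k>0$, and over $0<m<n$ if $k<0$. Let $\sum'$ give weight
$1/2$ to the two endpoints. Then
\[
E(D)=\sgn(k)\sigma_{-1}(|k|)+\sum_{a\geq1}\frac{\Delta_a(n)}a+o(1),\qquad
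\Delta_a(n)=\sideset{}{'}\sum_{0\leq m\leq n}\one_{a\mid F(m)}
-\frac{n\rho(a)}a.
\]
The terms $a>N^{3/2}$ contribute $o(1)$, by the divisor bound and
\eqref{eq:mass}. Let $\psi_0$ be equal to $\psi$ off $\Z$ and to $0$ on $\Z$.
The roots are symmetric under $m\mapsto n-m$, so
\[
\Delta_a(n)=-2\sum_{\substack{m,m'\bmod a\\ mm'\equiv-k,\ m+m'\equiv n}}
\psi_0(m/a).
\]
This is an odd function of $n$ modulo $a$. Complete periods cancel, leaving $n$
in an interval shorter than $a$.

Expand $\psi_0(m/a)$ and the indicator of this interval in characters modulo
$a$. The first has coefficients $O(1/|u|)$ at the frequencies
$0<|u|\leq a/2$. The coefficients of the second, at frequencies $v$, have
absolute sum $O(\log2a)$. Sorting by $d=\gcd(m,a)$ gives Kloosterman sums:
\[
\sum_{mm'\equiv-k}\ee\Big(\frac{(u+v)m+vm'}a\Big)
=\sum_{d\mid\gcd(a,k,v)}d\;\mathrm{Kl}(u+v,\,-vk/d^2;\,a/d).
\]
Weil's bound $|\mathrm{Kl}(r,r';q)|\leq\sigma_0(q)\sqrt{q\gcd(r,r',q)}$
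\cite[Corollary 11.12]{IK} shows that this is at most
$|k|^3\sigma_0(a)\sqrt{a\gcd(u,a)}$ in absolute value. Hence
$\sum_n\Delta_a(n)\ll|k|^3a^{0.55}$. The terms $a\leq N^{3/2}$ thus contribute
$O(|k|^3N^{0.825}/N)=o(1)$ to the mean.
\end{proof}

\section{Concluding remarks}

The secondary term of $c_\reg$ in Theorem~\ref{thm:square} has two sources. The
irregular cylinders account for $16/\pi^2$, equally on all orbits. The
coefficient $\kappa$ comes from the roots $a\Z$, and so from the excluded
endpoint $m=0$. There is no such endpoint when $F$ is irreducible, which is why
$c_\cyl$ converges faster on nonarithmetic Veech surfaces than on square-tiled
ones.

We have not determined the exact maximal order of $\sqrt D\,|c_\cyl-10/3|$ for
nonsquare $D$. Theorems~\ref{thm:nonsquare} and~\ref{thm:omega} place it
between $\log\log D$ and $(\log\log D)^{29}$. The exponent $29$ has not been
optimised.

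\end{document}
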